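# Localized two-stage filtering for joint state-parameter estimation in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-stage filter of Santitissadeekorn and Jones couples a particle filter (PF) for a few model parameters to an ensemble Kalman filter (EnKF) for the state. It is supported by experiments, and its extension to spatially varying parameters was left open. We construct such an extension and prove an error bound for it. The model is a partially observed, possibly chaotic lattice system with unknown, possibly non-additive parameters in every cell. We assume analyticity, locality, a contracting observer and persistent excitation. For a perfect model and any initial guess, the error of each local parameter after $n$ cycles is at most $C(\varepsilon/\sqrt n+e^{-c/\varepsilon^2})$, where $\varepsilon$ is the noise level. The constants do not depend on the size of the lattice, the first term is optimal, and two particles and two ensemble members suffice. Bounded model error adds a proportional term. The result is applied to two Lorenz-96 problems.

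## 1 Introduction

Geophysical models contain uncertain parameters that often act nonlinearly and vary from place to place. Santitissadeekorn and Jones [1] estimate them with $N$ parameter particles that interact with one EnKF of $M$ members, at a cost of $N+M$ model runs per cycle. In their Lorenz-96 experiments this succeeds where state augmentation fails. They treat a few spatially constant parameters, prove no convergence result, and call for a localized PF stage that could handle large parameter fields.

Later work covers parts of this problem. Nested filters [2, 3] converge as the number of particles grows, but they run a whole state filter for each particle. Local ensemble Kalman filters estimate parameter fields well in experiments [4, 5]. Localization has been analyzed for state estimation [6] and for static inverse problems [7]. The closest guarantee for parameter learning is that of Ning and Ionides [8], who extend the block particle filter of [9]. Their bound on the filtering error is uniform in time and dimension. However, it requires nearly constant local transition densities, which excludes deterministic dynamics, and it contains a bias set by the block size. Their method also passes over the data repeatedly. Synchronization methods do apply to deterministic chaos. They recover parameters [10, 11, 12] and forcing fields [13], with convergence theorems for exact data given continuously in time.

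In this paper we give a single-pass method for noisy, discrete, partial observations that keeps the cost $N+M$. Its guarantee is global in the parameter and independent of the dimension. It has no localization bias, and it attains the optimal rate $\varepsilon/\sqrt n$ for times exponentially long in $\varepsilon^{-2}$. We know of no earlier result with these properties for a parameter field.

Several ingredients are borrowed. Imaginary noise as a correction for measurement error is due to Stefanski [14]; see also [15]. Scoring a parameter by the time-averaged misfit of a synchronized model is the approach of [11]. Local resampling follows [8, 9], and our selection rule is a tournament like those in [16]. The EnKF analysis is a standard large-inflation argument, in the spirit of [17]. What is new is the PF stage and the dimension-free analysis in Lemmas 2 and 3 and Theorem 1(a).

Section 2 describes two obstacles for the original method. Section 3 gives the algorithm, the theorem and its proof. Section 4 treats Lorenz-96 with a parameterized forcing and a perfect model, and Section 5 treats closure parameters in an imperfect model.

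## 2 The plug-in likelihood for joint state-parameter estimation

In [1], every particle is advanced from the same state estimate $\hat x_{k-1}$ and weighted by the Gaussian density of its innovation. To isolate the effect of this choice, consider a bounded orbit of
$$x_k=\theta^*-x_{k-1}^2,\qquad y_k=x_k+\varepsilon\xi_k ,$$
where the $\xi_k$ are independent standard Gaussians. Keep the particles fixed. The product of $n$ weights is largest at
$$\theta=\theta^*+\frac1n\sum_{k=1}^n(\hat x_{k-1}^2-x_{k-1}^2)+\frac\varepsilon n\sum_{k=1}^n\xi_k .$$
If $\hat x_k=y_k$, this converges to $\theta^*+\varepsilon^2$. A perfect state filter does not remove the bias. Indeed, if $x_0$ is random and $\hat x_k=\mathbb E[x_k\mid y_{1:k}]$, then $\mathbb E(\hat x_k^2-x_k^2)=-\mathbb E(\hat x_k-x_k)^2$. This is the familiar errors-in-variables effect [18].

Now set $w_k=y_k+\sqrt{-1}\,\varepsilon\eta_k$, with $\eta_k$ an independent standard Gaussian. Then $\mathbb Ew_k^2=x_k^2$, and the bias disappears. The reason is that $w_k-x_k$ is rotation invariant in $\mathbb C$, so the mean value property of holomorphic functions applies. Flow maps are generally not entire, and this is the source of the exponentially small term in our bound.

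The second obstacle is dimension. Global weights collapse unless $N$ grows very rapidly with the size of the problem [19]. We will instead make every particle test one candidate in every neighbourhood at once, and then recombine the local winners.

## 3 Localized two-stage filtering

### 3.1 Model and assumptions

The cells form a torus $\mathbb L=(\mathbb Z/m\mathbb Z)^D$, with the maximum distance $|i-j|$. Cell $i$ carries an observed vector $u_i$, a hidden vector $v_i$ and a parameter $\theta_i\in\Theta=[0,1]^q$. Any other parameter box can be rescaled to this one. With $x=(u,v)$ and $Hx=u$, the truth and the data satisfy
$$x_k=\Psi(x_{k-1};\theta^*)+b_k,\qquad y_k=u_k+\varepsilon\xi_k,\qquad \|b_k\|_\infty\le\mu .$$
The trajectory is deterministic, the $\xi_k$ are independent standard Gaussian vectors, and $\varepsilon\in(0,1]$ is known. The model is perfect when $\mu=0$.

We use Euclidean norms within a cell and write $\|h\|_\infty=\max_i|h_i|$ and $\|h\|^2=\sum_i|h_i|^2$. For a real box $B$, let $B^\rho$ be the complex box obtained by widening each side by $\rho$ and allowing imaginary parts of size up to $\rho$.

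**(A1) Boundedness.** There are compact boxes $U,V$ with $x_k\in(U\times V)^{\mathbb L}$ for all $k$. The map $\Psi=(\Psi^u,\Psi^v)$ is real on $(U\times V\times\Theta)^{\mathbb L}$, and $\Psi^v$ sends this set into $V^{\mathbb L}$.

**(A2) Locality and contraction.** The map $\Psi$ is holomorphic near $(U^{3\rho}\times V^{3\rho}\times\Theta^{3\rho})^{\mathbb L}$. On this set $\|\Psi\|_\infty\le C_0$ and
$$\Big\|\frac{\partial\Psi_i}{\partial(x_j,\theta_j)}\Big\|\le\Gamma(i-j),\qquad \Big\|\frac{\partial\Psi^v_i}{\partial v_j}\Big\|\le\Lambda(i-j),$$
where, for some $\gamma>0$ and $\lambda\in(0,1)$,
$$\sum_je^{\gamma|j|}\Gamma(j)\le C_0,\qquad \sum_je^{\gamma|j|}\Lambda(j)\le\lambda .$$

Only the hidden variables are required to contract, and only when the observed ones are prescribed. The full system may be chaotic.

Let $\chi$ be a cutoff that applies a smooth function with derivative in $[0,1]$ to the real and imaginary part of each coordinate. It is chosen to be the identity on $U^\rho$ with values in $U^{2\rho}$, and likewise for $V$. An *observer* with parameter $\theta$ and inputs $w_k$, started at time $s$ from $(w_s,z_s)\in(U\times V)^{\mathbb L}$, is the recursion
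$$(p_k,\tilde z_k)=\Psi(\chi(w_{k-1}),z_{k-1};\theta),\qquad z_k=\chi(\tilde z_k),\qquad k>s. \tag{1}$$
Thus $p_k$ is its prediction of $u_k$. The *reference observer* $(p_k^\circ(\theta),z_k^\circ(\theta))$ starts from $x_0$ and has the exact inputs $w_k=u_k$. By (A1), its hidden state stays in $V^{\mathbb L}$. It is used only in the analysis.

**(A3) Excitation.** There are $c_0>0$ and $n_*\ge1$ such that, for all $s\ge n_*$, $T\ge\sqrt s$ and $\theta\in\Theta^{\mathbb L}$,
$$\frac1T\sum_{k=s+1}^{s+T}\|p_k^\circ(\theta)-p_k^\circ(\theta^*)\|^2\ge c_0\|\theta-\theta^*\|^2 .$$

This is the usual identifiability condition for the system as a whole. We do not assume that the misfit is convex, that the parameters of different cells interact weakly, or that the dynamics is ergodic.

### 3.2 The algorithm

- **Initialization**
  - Choose $N\ge2$, $M\ge2$, a localization rate $\beta>0$, an integer $\ell\ge1$ and an inflation $\nu>0$. Put $\omega_{ai}=e^{-\beta|i-a|}$.
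  - Choose any $\hat\theta\in\Theta^{\mathbb L}$ and any $M$ ensemble members in $(U\times V)^{\mathbb L}$.
  - Colour the cells greedily with $(4\ell+1)^D$ colours, so that distinct cells within distance $2\ell$ have different colours.
  - A *pattern* $\alpha$ assigns a point of $\{-1,-1+1/\ell,\dots,1\}^q$ to each colour. Write $\alpha_j$ for its value at the colour of cell $j$. The number $N_c$ of patterns does not depend on $m$.
  - Fix $W\le N_c^2$ groups of at most $N$ patterns, such that every two patterns share a group.

- **PF-stage.** Time is divided into epochs $(\tau,2\tau]$, for $\tau=2,4,8,\dots$. In each epoch, let $J$ be the least integer with $4^J\ge\tau/\varepsilon^2$, and put
  $$r_l=2^{1-l},\qquad T_l=\Big\lfloor\frac{\tau}{4W(J-l+1)^2}\Big\rfloor .$$
  Skip the epoch if $T_1=0$. Otherwise set $\theta^{(0)}=\hat\theta$ and perform the following steps for $l=1,\dots,J$.
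  - *Move.* Form the candidates $\theta^\alpha_j=\mathrm{Proj}_\Theta(\theta_j^{(l-1)}+r_l\alpha_j)$.
  - *Weight.* Give each group in turn a new window of cycles $(s,s+2T]$, where $T=T_l$. For each candidate in the group, run (1) from the EnKF analysis mean at time $s$. All candidates use the same inputs $w_k=y_k+\sqrt{-1}\,\varepsilon\eta_k$ for $k>s$, with fresh standard Gaussian vectors $\eta_k$. For every cell $a$, record the score
  $$S_a(\theta^\alpha)=\frac1T\sum_{k=s+T+1}^{s+2T}\sum_i\omega_{ai}\big(|y_{k,i}-\mathrm{Re}\,p_{k,i}|^2-|\mathrm{Im}\,p_{k,i}|^2\big). \tag{2}$$
  - *Select locally.* The *margin* of $\alpha$ at $a$ is the maximum of $S_a(\theta^\alpha)-S_a(\theta^{\alpha'})$ over all groups containing $\alpha$ and all $\alpha'$ in the group. Set $\theta_a^{(l)}=\theta_a^{\hat\alpha}$, where $\hat\alpha$ has the smallest margin at $a$.

  At time $2\tau$, replace $\hat\theta$ by $\theta^{(J)}$.

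- **EnKF-stage.** In every cycle:
  - Forecast each member by $x^f=\Psi(x;\hat\theta)$.
  - Let $\mathbf P$ be the sample covariance multiplied entrywise by a fixed bounded taper of finite range. Put $\mathbf P^+=\mathbf P+\nu H^TH$ and $\mathbf K=\mathbf P^+H^T(H\mathbf P^+H^T+\varepsilon^2I)^{-1}$.
  - Replace each member by the projection of $x^f+\mathbf K(y_k+\varepsilon\xi'-Hx^f)$ onto $(U\times V)^{\mathbb L}$, where $\xi'$ is a fresh standard Gaussian vector.

The windows fit inside the epoch because $2W\sum_lT_l\le\pi^2\tau/12$. Each cycle uses at most $N$ complex and $M$ real model runs, and no derivatives of the model. If $N\ge N_c$, one group suffices. The selection then picks the particle with the largest local weight $\exp(-TS_a/2\varepsilon^2)$.

### 3.3 Results

Let $\hat\theta_n$ and $\hat x_n$ be the parameter estimate and the analysis mean after cycle $n$.

**Theorem 1.** *Assume (A1)–(A3). Take $\beta$ small enough, and then $\ell$ and $\nu$ large enough. There are $C,c>0$ such that, with $n_0=4n_*+C\log^4(e/\varepsilon)$, the following hold for every cell $a$ and every initialization.*

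*(a) For $n\ge n_0$ and $t\ge1$,*
$$\mathbb P\Big(|\hat\theta_{n,a}-\theta_a^*|>C\Big(\frac{t\varepsilon}{\sqrt n}+e^{-c/\varepsilon^2}+\mu\Big)\Big)\le Ce^{-t}.$$
*In particular,*
$$\big(\mathbb E|\hat\theta_{n,a}-\theta_a^*|^2\big)^{1/2}\le C\Big(\frac{\varepsilon}{\sqrt n}+e^{-c/\varepsilon^2}+\mu\Big).$$

*(b) For $n\ge2n_0$, we have $(\mathbb E|\hat x_{n,a}-x_{n,a}|^2)^{1/2}\le C(\varepsilon+\mu)$.*

*The thresholds for $\beta,\ell,\nu$ and the constants $C,c$ are independent of $m,N,M,n,\varepsilon,\mu$ and $n_*$. They depend on the trajectory only through the constants in the assumptions.*

By a union bound, the largest error over all cells obeys (a) with $t$ of order $\log|\mathbb L|$.

The term $\varepsilon/\sqrt n$ cannot be improved under these assumptions. They hold for $\Psi^u_i=\theta_i$, in which case the data in cell $i$ are $n$ independent $\mathcal N(\theta_i^*,\varepsilon^2I)$ samples. For a perfect model, this term dominates the bound when $n\le\varepsilon^2e^{2c/\varepsilon^2}$.

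### 3.4 Proofs

The constants $C,c$ may change from line to line and have the independence stated in the theorem. We write $\|h\|_a^2=\sum_i\omega_{ai}|h_i|^2$.

**Lemma 1 (stability).** *Consider two observers started at time $s$, the second marked by primes. For $k>s$, their values of $p_{k,i}$, $\tilde z_{k,i}$ and $z_{k,i}$ differ by at most*
$$C\lambda^{k-s}\|z_s-z_s'\|_\infty+C\sum_{t=s}^{k-1}\sum_j\lambda^{k-t}e^{-\gamma|i-j|}F_t(j),$$
*where $F_t(j)=|\chi(w_{t,j})-\chi(w'_{t,j})|+|\theta_j-\theta_j'|$.*

*Proof.* Let $G_k(i)=|z_{k,i}-z'_{k,i}|$. The domain is convex and $\chi$ is 1-Lipschitz. By (A2), both $G_k$ and the difference of the $\tilde z_k$ are at most $\Lambda*G_{k-1}+\Gamma*F_{k-1}$. The difference of the $p_k$ is at most $\Gamma*(G_{k-1}+F_{k-1})$. Iterate these bounds, using that the norm $\sum_je^{\gamma|j|}|h(j)|$ is submultiplicative under convolution. ∎

The next lemma turns global identifiability into local identifiability, with no error term from distant cells.

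**Lemma 2 (localization).** *For $\beta$ small enough there are $c_1,C_1>0$ with the following property. On any time interval allowed in (A3), the local misfit $L_a(\theta)=T^{-1}\sum_k\|u_k-p_k^\circ(\theta)\|_a^2$ satisfies*
$$c_1\|\theta-\theta^*\|_a^2-C_1\mu^2\le L_a(\theta)\le C_1\|\theta-\theta^*\|_a^2+C_1\mu^2 .$$

*Proof.* Write $\Delta=\theta-\theta^*$ and $e_k(\theta)=p^\circ_k(\theta)-p^\circ_k(\theta^*)$. By (A2) and induction, $\|z_k^\circ(\theta^*)-v_k\|_\infty\le\mu/(1-\lambda)$. Hence $\|u_k-p_k^\circ(\theta^*)\|_\infty\le C\mu$. It therefore suffices to compare $T^{-1}\sum_k\|e_k(\theta)\|_a^2$ with $\|\Delta\|_a^2$.

Lemma 1 and the Cauchy–Schwarz inequality give
$$|p^\circ_{k,i}(\theta)-p^\circ_{k,i}(\theta')|^2\le C\sum_je^{-\gamma|i-j|}|\theta_j-\theta_j'|^2. \tag{3}$$
For $\beta\le\gamma/4$ we have $\sum_i\omega_{ai}e^{-\gamma|i-j|}\le C\omega_{aj}$, which proves the upper bound.

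For the lower bound, let $B_t=\{j:|j-a|\le t\}$ for $t=0,1,\dots$. Let $\theta^t$ equal $\theta$ on $B_t$ and $\theta^*$ elsewhere. We use (3) to compare $\theta^t$ with $\theta$ when $i\in B_t$, and with $\theta^*$ when $i\notin B_t$. In both cases only cells $j$ on the other side of the boundary from $i$ contribute, and for these $|i-j|\ge\big||j-a|-t\big|$. Applying (A3) to $\theta^t$ thus gives
$$c_0\sum_{j\in B_t}|\Delta_j|^2\le\frac2T\sum_k\sum_{i\in B_t}|e_{k,i}(\theta)|^2+C\sum_je^{-\frac\gamma2||j-a|-t|}|\Delta_j|^2 .$$
Multiply by $(1-e^{-\beta})e^{-\beta t}$ and sum over $t\ge0$. The indicator of $j\in B_t$ sums to $\omega_{aj}$. The exponential in the last term sums to at most $C\beta\omega_{aj}$, with $C$ independent of $\beta\le\gamma/4$. Therefore
$$(c_0-C\beta)\|\Delta\|_a^2\le\frac2T\sum_k\|e_k(\theta)\|_a^2 ,$$
and we take $\beta\le c_0/(2C)$. ∎

From now on $\beta$ is fixed.

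**Lemma 3 (accuracy of the scores).** *Consider a window $(s,s+2T]$ and condition on everything up to time $s$. Suppose that $\theta,\theta'$ are determined by time $s$ and differ by at most $2r$ in each coordinate. Let $L_a$ be taken over the second half of the window. Then, for every $t>0$,*
$$\big|S_a(\theta)-S_a(\theta')-L_a(\theta)+L_a(\theta')\big|\le C(\lambda^T+e^{-c/\varepsilon^2})+t$$
*with probability at least $1-4\exp(-cTt^2/(\varepsilon^2r^2))$.*

*Proof.* Let $d_k=u_k-p_k$ and $Q(d)=|\mathrm{Re}\,d|^2-|\mathrm{Im}\,d|^2$. Up to a term that does not depend on $\theta$, we have $S_a=I_1+I_2$, where
$$I_1=\frac{2\varepsilon}T\sum_{k,i}\omega_{ai}\,\xi_{k,i}\cdot\mathrm{Re}\,d_{k,i},\qquad I_2=\frac1T\sum_{k,i}\omega_{ai}Q(d_{k,i}).$$
By (A2), $\|d_k\|_\infty\le C$. By Lemma 1, the two observers stay within $Cr$ of each other in every cell.

*Step 1: the linear term.* The prediction $p_k$ uses only inputs from before time $k$. So $I_1(\theta)-I_1(\theta')$ is a sum of $T$ martingale differences. Each is conditionally Gaussian with variance at most $C\varepsilon^2r^2/T^2$. The sum exceeds $t/2$ in modulus with probability at most $2\exp(-cTt^2/(\varepsilon^2r^2))$.

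*Step 2: fluctuations of $I_2$.* Let $\mathcal J(\theta)$ be the real Jacobian of the sequence $(p_k)$ with respect to the sequence $(w_k)$. We use Euclidean norms over space and time. Differentiating (1) gives
$$\mathcal J=\mathcal B'+\mathcal A'(I-\mathcal A)^{-1}\mathcal B,$$
where $\mathcal A,\mathcal B,\mathcal A',\mathcal B'$ collect the one-step derivatives $\partial z/\partial z$, $\partial z/\partial w$, $\partial p/\partial z$, $\partial p/\partial w$. Young's convolution inequality gives $\|\mathcal A\|\le\lambda$ and bounds the other three by $C_0$.

All arguments of $\Psi$ lie at distance at least $\rho$ from the boundary of the box in (A2). By Cauchy's estimate, moving them by $Cr$ in every cell changes the $(i,j)$ block of $D\Psi$ by at most $Cr\,\Gamma(i-j)$. The diagonal matrices $D\chi$ change by at most $Cr$. So each of the four operators changes by at most $Cr$ between $\theta$ and $\theta'$. The resolvent identity gives
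$$\|\mathcal J(\theta)\|\le C,\qquad\|\mathcal J(\theta)-\mathcal J(\theta')\|\le Cr .$$

The gradient of $I_2$ with respect to $w$ is $-(2/T)\mathcal J^T(\omega\bar d)$, where the bar denotes complex conjugation and $\omega\bar d$ is restricted to the scored times. We have $\|\omega d\|\le C\sqrt T$ and $\|\omega(d(\theta)-d(\theta'))\|\le Cr\sqrt T$. Hence $I_2(\theta)-I_2(\theta')$ is a Lipschitz function of $(\xi,\eta)$ with constant $C\varepsilon r/\sqrt T$. By Gaussian concentration [20, Theorem 5.6], an $L$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $t$ with probability at most $2e^{-t^2/2L^2}$. This gives a tail bound of the same form as in Step 1.

*Step 3: the mean of $I_2$.* Fix a scored pair $(k,i)$, and let $\zeta=\varepsilon(\xi+\sqrt{-1}\,\eta)$ be the input noise after time $s$. Let $f(\zeta)$ be the sum of the squares of the coordinates of $d_{k,i}$, without conjugation. Then $f$ is bounded and $\mathrm{Re}\,f=Q(d_{k,i})$.

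Put $B=\lceil\varepsilon^{-2}\rceil$. Let $\zeta^B$ agree with $\zeta$ at times $k-B,\dots,k-1$ in the cells within distance $B$ of $i$, and vanish elsewhere. Since $\chi$ is bounded, Lemma 1 gives
$$|f(\zeta)-f(\zeta^B)|\le Ce^{-cB}.$$

Let $\mathcal D$ be the event that every entry of $\zeta^B$ has modulus at most a small constant $\rho'$. A union bound gives
$$\mathbb P(\mathcal D^c)\le CB^{D+1}e^{-\rho'^2/2\varepsilon^2}\le Ce^{-c/\varepsilon^2}.$$

With zero noise, the hidden state of the observer stays in $V^{\mathbb L}$ by (A1). Now take the noise $\varsigma\zeta^B$, where $\varsigma\in\mathbb C$ and $|\varsigma|\le2$. If $\rho'$ is small enough, Lemma 1 shows that on $\mathcal D$ all inputs lie in $U^\rho$ and all $\tilde z$ lie in $V^\rho$. Every cutoff then acts as the identity, so $\varsigma\mapsto f(\varsigma\zeta^B)$ is holomorphic. Its average over the unit circle is $f(0)$.

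Both $\mathcal D$ and the law of $\zeta^B$ are invariant under multiplication by a number of modulus one. Therefore
$$\mathbb E[f(\zeta^B)\mathbf 1_{\mathcal D}]=f(0)\,\mathbb P(\mathcal D),\qquad\text{and so}\qquad|\mathbb Ef(\zeta)-f(0)|\le Ce^{-c/\varepsilon^2}.$$
Finally, Lemma 1 gives $f(0)=|u_{k,i}-p^\circ_{k,i}(\theta)|^2+O(\lambda^T)$. Averaging over $(k,i)$ yields $|\mathbb EI_2(\theta)-L_a(\theta)|\le C(\lambda^T+e^{-c/\varepsilon^2})$, and likewise for $\theta'$. ∎

**Proof of Theorem 1(a).** Consider the last epoch completed by time $n$, so that $\tau>n/4$. We have $J\le C\log(e\tau/\varepsilon)$. If the constant in $n_0$ is large, then $\tau\ge n_*$ and $\tau/J^4$ exceeds any prescribed constant. Hence
$$T_l\ge\frac{\tau}{8WJ^2}\ge\sqrt{2\tau},\qquad\lambda^{T_l}\le4^{-J}.$$
In particular, Lemma 2 applies to the second half of every window of the epoch.

*Step 1: quiet cells.* Put $\kappa=c_1/28$ and $\varphi=e^{-c/\varepsilon^2}+\mu^2+4^{-J}$, with $c$ from Lemma 3. Call a level $l\ge1$ *admissible* if $r_l^2\ge C_2\varphi$. We choose $C_2\ge4$ so large that, at admissible levels, $C_1\mu^2\le\kappa r_l^2$ and the term $C(\lambda^{T_l}+e^{-c/\varepsilon^2})$ in Lemma 3 is at most $\kappa r_l^2/2$. Admissible levels satisfy $l\le J$.

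Call $(l,j)$ *quiet* if, in every window of level $l$, every difference of two scores $S_j$ is within $\kappa r_l^2$ of the corresponding difference of $L_j$. The number of windows and pairs is bounded independently of $m$. Since $\tau/\varepsilon^2>4^{J-1}$, Lemma 3 gives, for admissible $l$,
$$\mathbb P\big((l,j)\text{ is not quiet}\big)\le Ce^{-cT_lr_l^2/\varepsilon^2}\le Ce^{-c4^{J-l}/(J-l+1)^2}\le Ce^{-c2^{J-l}}. \tag{4}$$

*Step 2: accuracy persists.* Measure the parameter error in a cell by its largest coordinate. Call $(l,j)$ *good* if the error of $\theta_j^{(l)}$ is at most $2^{-l}$. Every $(0,j)$ is good. The moves after level $l$ add up to at most $2^{1-l}$. So if $(l,j)$ is good, all later candidates and the output have error at most $3\cdot2^{-l}$ in cell $j$.

*Step 3: induction in a cone.* Fix an admissible level $l_*$ and define
$$\mathcal C=\{(l,j):1\le l\le l_*,\ |j-a|\le(l_*-l)\ell\}.$$
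We claim that if every point of $\mathcal C$ is quiet, then every point of $\mathcal C$ is good. We argue by induction on $l$.

Take $(l,j)\in\mathcal C$, and a cell $i$ with $|i-j|\le t\ell$ for an integer $t\ge1$. If $t<l$, then $(l-t,i)\in\mathcal C$ is good. If $t\ge l$, we use that errors never exceed 1. In both cases every candidate of level $l$ has error at most $3\cdot2^{t-1}r_l$ in cell $i$.

Moreover, $(l-1,i)$ is good whenever $|i-j|\le\ell$, and these cells have distinct colours. So a single pattern $\alpha^*$ has error at most $r_l/\ell$ in all of them. Consequently
$$\|\theta^{\alpha^*}-\theta^*\|_j^2\le q\,r_l^2\Big(\frac1{\ell^2}\sum_{i\in\mathbb Z^D}e^{-\beta|i|}+9\sum_{i\in\mathbb Z^D,\,|i|>\ell}4^{|i|/\ell}e^{-\beta|i|}\Big).$$
The bracket tends to zero as $\ell\to\infty$. We take $\ell$ so large that the right side is at most $\kappa r_l^2/C_1$.

By Lemma 2, $L_j(\theta^{\alpha^*})\le2\kappa r_l^2$ in every window of level $l$. Since $L_j\ge0$ and $(l,j)$ is quiet, the margin of $\alpha^*$ is at most $3\kappa r_l^2$. The margin of the selected pattern $\hat\alpha$ is no larger. In a window shared by $\hat\alpha$ and $\alpha^*$, we therefore have
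$$L_j(\theta^{\hat\alpha})\le(2+3+1)\kappa r_l^2 .$$
Lemma 2 now gives
$$c_1|\theta_j^{(l)}-\theta_j^*|^2\le7\kappa r_l^2=c_1r_l^2/4 .$$
Thus $(l,j)$ is good, which proves the claim.

*Step 4: conclusion.* By Steps 2 and 3 and (4), the error of $\hat\theta_{n,a}$ exceeds $3\cdot2^{-l_*}$ with probability at most
$$C\sum_{l\le l_*}\big(2(l_*-l)\ell+1\big)^De^{-c2^{J-l}}\le Ce^{-c_22^{J-l_*}}$$
for some $c_2>0$. Given $t\ge1$, let $l_*$ be the largest admissible level with $c_22^{J-l_*}\ge t$. Then $2^{-l_*}\le C(t2^{-J}+\sqrt\varphi)$. If there is no such level, $t2^{-J}+\sqrt\varphi$ is bounded below by a positive constant and the assertion is trivial. Since $2^{-J}\le2\varepsilon/\sqrt n$, the tail bound follows. Integrating it gives the mean-square bound. ∎

**Proof of Theorem 1(b).** The forecasts are bounded, so $\mathbf P$ has bounded entries and finite range. We have
$$\mathbf K-H^T=(\mathbf PH^T-H^TH\mathbf PH^T-\varepsilon^2H^T)\big(H\mathbf PH^T+(\nu+\varepsilon^2)I\big)^{-1}.$$
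For large $\nu$, a Neumann series bounds the blocks of this matrix by a deterministic convolution kernel of total mass $C/\nu$.

Fix one member. Let $\mathcal U_k$ and $\mathcal V_k$ be the largest root-mean-square errors, over cells, of its observed and hidden parts. Define $\mathcal T_k$ in the same way for $\hat\theta_k$. By (A2) and Minkowski's inequality, the forecast errors satisfy
$$\mathcal U^f\le C_0(\mathcal U_{k-1}+\mathcal V_{k-1}+\mathcal T_{k-1})+\mu,\qquad \mathcal V^f\le\lambda\mathcal V_{k-1}+C_0(\mathcal U_{k-1}+\mathcal T_{k-1})+\mu .$$
The projection does not increase the error in any cell, so
$$\mathcal U_k\le C\varepsilon+(C/\nu)\,\mathcal U^f,\qquad\mathcal V_k\le\mathcal V^f+C\varepsilon+(C/\nu)\,\mathcal U^f .$$
Thus $Z_k=\mathcal V_k+(C_0/\lambda)\mathcal U_k$ satisfies
$$Z_k\le(\lambda+C/\nu)Z_{k-1}+C(\varepsilon+\mu+\mathcal T_{k-1}).$$
Take $\nu$ large enough that $\lambda+C/\nu\le(1+\lambda)/2$. By part (a), $\mathcal T_k\le C(\varepsilon+\mu)$ for $k\ge n_0$. Since $Z_{n_0}\le C$, a further $C\log(e/\varepsilon)$ cycles give $Z_n\le C(\varepsilon+\mu)$. Averaging over the members completes the proof. ∎

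## 4 Case study 1: Lorenz-96 with locally parameterized forcing

Both case studies concern a ring of sites governed by
$$\frac{dx_i}{dt}=f_i(x;\theta)=(x_{i+1}-x_{i-2})x_{i-1}-g_ix_i+F_i,\qquad g_i\ge g_0>0. \tag{5}$$
The ring consists of $m$ cells of equal length with the same observation pattern. The coefficients $g_i,F_i$ are real-analytic functions of the parameter of the cell containing $i$, with the same functions in every cell. The map $\Psi$ is the flow over the observation interval $\delta$. In the proofs of Sections 4 and 5, constants are independent of both $m$ and $\delta$.

The usual energy bound grows with the size of the ring, so we first use a weighted energy to obtain a bound that does not.

**Lemma 4.** *Allow $F_i$ to depend on time, with $|F_i|\le\bar F$. Let $R_0\ge\max(2\bar F/g_0,\,g_0)$ and $\max_i|x_i(0)|\le R_0$. Then $|x_i(t)|\le R_1:=20R_0^2/g_0$ for all $i$ and $t\ge0$.*

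*Proof.* Fix a site $a$. Put $\beta'=g_0/(6R_1)\le1/2$, $\omega_i=e^{-\beta'|i-a|}$ and $E=\sum_i\omega_ix_i^2$. Then $\sum_i\omega_i\le3/\beta'$.

The quadratic terms contribute $\sum_i(\omega_i-\omega_{i+1})x_{i-1}x_ix_{i+1}$ to $\dot E/2$. As long as $\max_i|x_i|\le R_1$, this is at most $(e^{\beta'}-1)e^{\beta'}R_1E\le3\beta'R_1E=g_0E/2$. Hence
$$\tfrac12\dot E\le-\tfrac12g_0E+\bar F\sqrt{3E/\beta'} .$$
It follows that $x_a^2\le E\le3R_0^2/\beta'=0.9R_1^2$. Since $a$ is arbitrary, the level $R_1$ is never reached. ∎

**Lemma 5.** *Suppose that the truth is bounded by $R_1$ and that no two hidden sites are adjacent. Suppose also that, whenever $i-2$ and $i$ are both hidden, $i-2$ precedes $i$ in the same cell. For $\delta$ small enough, independently of $m$, (A1) and (A2) hold after a rescaling of the hidden variables.*

*Moreover, let $\Delta=\theta-\theta^*$, $\Delta z_k=z_k^\circ(\theta)-z_k^\circ(\theta^*)$ and $e_k=p_k^\circ(\theta)-p_k^\circ(\theta^*)$. Then*
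$$(e_{k+1},\ \Delta z_{k+1}-\Delta z_k)=\delta\big[f(u_k,z_k^\circ(\theta);\theta)-f(u_k,z_k^\circ(\theta^*);\theta^*)\big]+O(\delta^2\|\Delta\|), \tag{6}$$
*where the remainder is measured in $\|\cdot\|$.*

*Proof.* Let $U$ be the cube of radius $R_1$. Choose $\rho$ so small that the coefficients are holomorphic near $\Theta^{3\rho}$, with $\mathrm{Re}\,g_i\ge3g_0/4$ there.

At a hidden site $i$, the values $x_{i\pm1}$ are observed. The only possible coupling to another hidden site is the term $-x_{i-1}x_{i-2}$. Divide the hidden variable at position $p$ of its cell by $A^p$, where $A\ge1$ is large. Then
$$f^v=-\mathrm{diag}(g)\,v+\mathcal N(u)v+h(u,\theta).$$
Here $\mathcal N$ acts within cells and has at most one nonzero entry in each row and column. These entries have modulus at most $g_0/4$ on $U^{3\rho}$. Let $V$ be the cube of radius $R=\max(R_1,4\sup|h_i|/g_0)$.

For small $\delta$, Picard iteration in the maximum norm gives a holomorphic flow on the complex box, with $\Psi=x+\delta f+O(\delta^2)$. The matrix $Df$ is bounded and couples only neighbouring cells. The series solution of the variational equation therefore gives
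$$D\Psi=[I,\,0]+\delta Df+\mathcal R, \tag{7}$$
where the blocks of $\mathcal R$ are bounded by a kernel $\Gamma_1$ with $\sum_je^{|j|}\Gamma_1(j)\le C\delta^2$.

On the real box, each coordinate of $\Psi^v$ has modulus at most $R(1-g_0\delta/2)+C\delta^2\le R$. This proves (A1). Equation (7) proves (A2) with $\gamma=1$ and $\lambda=1-g_0\delta/4$.

It also gives $\|\Delta z_k\|\le\lambda\|\Delta z_{k-1}\|+C\delta\|\Delta\|$, and hence $\|\Delta z_k\|\le C\|\Delta\|$. Integrating (7) along the segment between the two arguments now gives (6). ∎

We now take the forcing of [1], but allow each cell its own amplitude and wavelength. Cells have an even length $P\ge6$. We set $g_i=1$, and at position $p$ of cell $a$ we set
$$F=f_0+\theta_{a,1}\sin(2\pi p/\theta_{a,2}).$$
The parameters range over a compact box contained in $(0,\infty)\times(2,\infty)$. We observe the odd positions, together with positions $2$ and $P$.

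**Corollary 1.** *Let $R_0$ be as in Lemma 4. There is $\delta_0>0$, independent of $m$, such that Theorem 1 holds for every $\delta\le\delta_0$, with $\mu=0$ and $n_*=1$. This is true for every parameter field and every initial state with $\max_i|x_i(0)|\le R_0$.*

*Proof.* The hidden positions are $4,6,\dots,P-2$, so Lemmas 4 and 5 apply. The equations at positions 1 and 2 involve only observed variables. At these positions, the bracket in (6) is the change in
$$(\phi_1,\phi_2)=(\theta_{a,1}\sin\psi,\ \theta_{a,1}\sin2\psi),\qquad\psi=2\pi/\theta_{a,2}.$$
The angle $\psi$ lies in a compact subset of $(0,\pi)$, and $\phi_1$ is bounded away from zero. The formulas $\cos\psi=\phi_2/(2\phi_1)$ and $\theta_{a,1}=\phi_1/\sin\psi$ show that $\theta_a$ is a Lipschitz function of $(\phi_1,\phi_2)$. Hence $\|e_k\|\ge\delta(c-C\delta)\|\Delta\|$ for all $k\ge1$. This gives (A3) for small $\delta$. ∎

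No hypothesis on the long-time behaviour of the trajectory is needed. For $m=1$ and $P=40$, this is the forcing model of the first experiment in [1], with 22 observed sites in place of 20.

## 5 Case study 2: Closure parameters in the fast-slow Lorenz-96 system

The second experiment of [1] replaces the effect of the fast variables by a linear closure. We allow a different closure at every site, so that (5) holds with
$$g_i=1+\theta_{i,2}\in[g_0,g_1],\qquad F_i=F-\theta_{i,1}.$$
The true slow variables solve this equation at $\theta^*$ with an additional forcing, namely the residual of the closure. Assume that the residual is bounded by $\mu_0$. Constants may depend on an upper bound for $\mu_0$. Gronwall's inequality then gives $\mu\le C\delta\mu_0$.

We use the observation pattern of [21], in which the sites $h\in3\mathbb Z$ are hidden and all others are observed. Each cell $\{h,h+1,h+2\}$ has six unknown parameters. Two of them belong to a site that is never observed.

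Some time variation is necessary here, because a steady state supplies only two numbers per cell. To state a sufficient condition, let $X_{k,h}=z^\circ_{k,h}(\theta^*)$, which equals $x_{k,h}$ when $\mu_0=0$. Define
$$Y_{k,h}=x_{k,h+2}-x_{k,h-1},\qquad \bar X^g_{k,h}=\delta\sum_{t<k}(1-\delta g)^{k-1-t}X_{t,h}.$$

**(E)** There are $\sigma>0$ and $n_1$ such that the following holds for every hidden site $h$, every $g\in[g_0,g_1]$, every $s\ge n_1$ and every $T\ge\sqrt s$. The Gram matrices of
$$(1,\ x_{k,h+1},\ Y_{k,h},\ Y_{k,h}\bar X^g_{k,h})\qquad\text{and}\qquad(1,\ x_{k,h+2}),$$
averaged over $s\le k<s+T$, are both at least $\sigma I$.

**Corollary 2.** *Suppose that the initial state is bounded as in Lemma 4 and that (E) holds. If $\delta\le\delta_0$, where $\delta_0$ depends on $\sigma$ but not on $m$, then Theorem 1 holds with $n_*=\max(n_1,\delta^{-2})$ and $\mu\le C\delta\mu_0$.*

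*Proof.* Lemmas 4 and 5 apply, with $\mathcal N=0$ and no rescaling. At a hidden site, (6) reads
$$\Delta z_{k+1,h}=(1-\delta g_h)\Delta z_{k,h}-\delta(\Delta_{h,1}+\Delta_{h,2}X_{k,h})+\text{remainder},$$
where $g_h$ is evaluated at $\theta$. For $k\ge\delta^{-2}$, solving this recursion gives
$$\Delta z_{k,h}=-\Delta_{h,1}/g_h-\Delta_{h,2}\bar X^{g_h}_{k,h},$$
up to a remainder of norm $O(\delta\|\Delta\|)$. Up to a remainder of the same order, (6) at the observed sites gives
$$\begin{aligned}
\delta^{-1}e_{k+1,h+1}&=-\Delta_{h+1,1}-\Delta_{h+1,2}x_{k,h+1}-(\Delta_{h,1}/g_h)Y_{k,h}-\Delta_{h,2}Y_{k,h}\bar X^{g_h}_{k,h},\\
\delta^{-1}e_{k+1,h+2}&=-\Delta_{h+2,1}-\Delta_{h+2,2}x_{k,h+2}+x_{k,h+1}(\Delta z_{k,h+3}-\Delta z_{k,h}).
\end{aligned}$$

Let $\Delta'$ collect the parameter errors at the sites $h$ and $h+1$, and let $\Delta''$ collect those at the sites $h+2$. Let $A_1$ and $A_2$ be the time averages of the squares of the two right sides, summed over $h$. Condition (E) gives
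$$A_1\ge c\|\Delta'\|^2,\qquad A_2\ge\tfrac\sigma2\|\Delta''\|^2-C\|\Delta'\|^2 .$$
Adding a small multiple of the second inequality to the first shows that $A_1+A_2\ge c\|\Delta\|^2$. For small $\delta$ this absorbs the remainders, and (A3) follows. ∎

Thus, when the closure is exact, all $6m$ parameters are recovered with error at most $C(\varepsilon/\sqrt n+e^{-c/\varepsilon^2})$ each. Neither the constant nor the number of model runs depends on $m$.

## 6 Summary and discussion

We have extended two-stage filtering to spatially varying parameters and proved a global, dimension-free error bound at a cost of $N+M$ model runs per cycle. Imaginary perturbations make the bias caused by observation noise exponentially small. Lemma 2 shows that identifiability of the whole field already implies identifiability from local misfits. A bounded set of patterns can therefore refine all cells at once, and the influence of distant cells shrinks together with the search radius.

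The result has several limitations.

- The constants are large. The number of patterns is exponential in the number of parameters in a neighbourhood, and a small $N$ is paid for through the number $W$ of windows. We have run no experiments and make no claim about performance at practical sample sizes.
- The term $e^{-c/\varepsilon^2}$ does not vanish as $n\to\infty$. The theorem is informative for small noise and does not assert consistency at fixed $\varepsilon$.
- The PF stage returns a point estimate and does not approximate a posterior distribution.
- The Lorenz-96 corollaries require frequent observations, and $\delta_0$ in Corollary 1 deteriorates with the cell length. They do not cover observation of the odd sites alone. Condition (E) is a hypothesis that we have not verified for the chaotic attractor.

Natural next steps are to replace the exhaustive patterns by a cheaper local search once the error is small, and to treat the parameters of stochastic closures.
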